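# A linear effective operator and complete asymptotics for the Robin $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík and Pankrashkin found two terms of the principal eigenvalue of the $p$-Laplacian with a large attractive Robin parameter. Under the same hypotheses, we show that for every $p\in(1,\infty)$ their remainder is governed by a *linear* Schrödinger operator on the boundary. The error bound improves the known one even for $p=2$. On bounded domains the same operator governs every Lusternik–Schnirelmann eigenvalue. For smooth boundaries whose mean curvature has nondegenerate maxima, we expand the principal eigenvalue to all orders.

## 1. Introduction

Let $\Omega\subset\mathbb R^\nu$, $\nu\ge2$, be a domain with boundary $S$, outer normal $\mathbf n$ and shape operator $L=d\mathbf n$. As in [KP], call $\Omega$ *admissible* if $S$ is $C^{1,1}$, $L$ is essentially bounded, and for some $\delta>0$ the map $(s,t)\mapsto s-t\mathbf n(s)$ is a bijection of $S\times(0,\delta)$ onto $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,S)<\delta\}$. Every domain with compact $C^{1,1}$ boundary is admissible. Put
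$$d=\nu-1,\qquad K=\operatorname{tr}L,\qquad K_*=\operatorname*{ess\,sup}K,\qquad W=\operatorname{tr}L^2 .$$
For $1<p<\infty$ and $\alpha>0$ let $\beta=\alpha^{1/(p-1)}$ and
$$Q(u)=\int_\Omega|\nabla u|^p\,dx-\alpha\int_S|u|^p\,d\sigma,\qquad \Lambda_1=\inf_{0\ne u\in W^{1,p}(\Omega)}\frac{Q(u)}{\|u\|_p^p}.$$
For bounded $\Omega$, the Lusternik–Schnirelmann eigenvalues are
$$\Lambda_j=\inf_{\mathcal S}\max_{u\in\mathcal S}\frac{Q(u)}{\|u\|_p^p}.$$
Here $\mathcal S$ runs over the nonempty compact symmetric subsets of $W^{1,p}(\Omega)\setminus\{0\}$ of genus at least $j$. This means that every odd continuous map $\mathcal S\to\mathbb R^{j-1}$ has a zero. All asymptotics refer to $\alpha\to+\infty$.

### Known results

The main theorem of Kovařík and Pankrashkin [KP] states that for admissible domains
$$\Lambda_1=-(p-1)\beta^p-K_*\beta^{p-1}+o(\beta^{p-1}).\tag{1}$$
If $S$ is $C^4$ and $K_*$ is attained, they bound the remainder by $O(\alpha^{1-\kappa})$, with $\kappa=\frac2{p+2}$ for $p\le2$ and $\kappa=\frac1{2(p-1)}$ for $p>2$. Pankrashkin [P] extended the leading term to $C^1$ domains. To my knowledge no third term is known for $p\neq2$, and (1) is still the result quoted in the recent paper [BDM].

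For $p=2$, Pankrashkin and Popoff [PP] proved
$$\Lambda_j=-\alpha^2+E_j(-\Delta_S-\alpha K)+O(\log\alpha)$$
for $C^2$ boundaries, where $E_j(\cdot)$ is the $j$th min-max value. The remainder is $O(1)$ for $C^3$ boundaries on which $K_*$ is attained. For smooth planar domains and $p=2$, Helffer and Kachmar obtained complete expansions at a unique nondegenerate maximum of the curvature [HK1] and a refined effective operator [HK2]. No novelty is claimed here for that case.

### New results

Consider the operator in $L^2(S)$, with form domain $H^1(S)$,
$$T_\beta=-\frac2p\,\Delta_S-\beta K-\frac1p\,W,\qquad E_j=E_j(T_\beta).$$
Set $c_0=1+\|W\|_\infty/p$ and $a_j=E_j+\beta K_*+c_0\ge1$. We shall see that always $a_j=o(\beta)$, and that $a_j=O(\sqrt\beta)$ if $S$ is compact and $C^4$.

**Theorem 1.** *For every admissible domain and every $p\in(1,\infty)$,*
$$\Lambda_1=-(p-1)\beta^p+\beta^{p-2}\big(E_1+O(a_1/\beta)\big).$$
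*In particular, $\Lambda_1=-(p-1)\beta^p+\beta^{p-2}E_1+o(\beta^{p-2})$.*

This gains a full power of $\beta$ over (1) with no additional hypothesis.

**Theorem 2.** *Let $\Omega$ be a bounded $C^{1,1}$ domain and fix $j\ge1$. Then*
$$\Lambda_j=-(p-1)\beta^p+\beta^{p-2}\big(E_j+O(R)\big),$$
*where one may take*

* $R=a_j\beta^{-1/2}$ *in general;*
* $R=(a_j/\beta)^{1/2}=O(\beta^{-1/4})$ *if $S$ is $C^\infty$;*
* $R=a_j/\beta=o(1)$ *if $p=2$.*

Thus for $p=2$ the remainders $O(\log\alpha)$ and $O(1)$ of [PP] become $o(1)$, under weaker regularity.

**Theorem 3.** *Let $S$ be compact and $C^\infty$, and let all global maxima of $K$ be nondegenerate. There are real numbers $\gamma_0,\gamma_1,\dots$ such that, for every $n$,*
$$\Lambda_1=-(p-1)\beta^p-K_*\beta^{p-1}+\sum_{k=0}^{n-1}\gamma_k\,\beta^{p-\frac{3+k}2}+O\big(\beta^{p-\frac{3+n}2}\big).$$
*Moreover $\gamma_0=\min\sum_{i=1}^d\sqrt{\mu_i/p}$. The minimum is over the maximum points of $K$, and $\mu_1\le\dots\le\mu_d$ are the eigenvalues of $-\operatorname{Hess}K$ at the point.*

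### Consequences

**Balls and sharpness.** For the unit ball, Theorem 1 gives
$$\Lambda_1=-(p-1)\beta^p-d\beta^{p-1}-\tfrac dp\beta^{p-2}+O(\beta^{p-3}).$$
For the disk and $p=2$ one has $\Lambda_1=-k^2$ with $kI_1(k)=\alpha I_0(k)$, whence $\Lambda_1=-\alpha^2-\alpha-\frac12-\frac1{4\alpha}+O(\alpha^{-2})$. So the $O$ in Theorem 1 cannot be replaced by $o$.

**The remainder in (1).** For compact $C^4$ boundaries, the exponent $\kappa=\frac1{2(p-1)}$ is valid for all $p$. This improves [KP] for $p<2$, and it is optimal by Theorem 3.

**Spectral gap.** Let $\Omega$ be smooth and bounded, and let $K$ have a unique global maximum, which is nondegenerate. The harmonic approximation [Si, PP] says that $\beta^{-1/2}(E_j+\beta K_*)$ tends to the $j$th smallest of the numbers $\sum_i(2n_i+1)\sqrt{\mu_i/p}$, $n_i\in\mathbb N_0$. Theorem 2 therefore gives three terms of every $\Lambda_j$, and
$$\Lambda_2-\Lambda_1\sim2\sqrt{\mu_1/p}\;\beta^{p-3/2}.$$

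### Method

The idea of an effective boundary operator comes from the linear theory [PP]. Our lower bounds use Young's inequality with a vector field, a form of the classical Barta–Picone argument (see [AH]). The linear operator appears through the familiar power substitution
$$[v]:=|v|^{p/2}\operatorname{sgn}v .$$
The linearization fails near the zeros of $v$, and overcoming this is the main work in Theorem 2.

## 2. Preliminaries

Throughout, $\beta$ is large and $p'=p/(p-1)$. The constants $c,C>0$ may depend on $\Omega,p,j,n$, but not on $\beta$ or on the functions being estimated. Norms without a subscript are those of $L^2(S)$.

**The collar.** Decrease $\delta$ so that $\delta\|L\|_\infty\le1/2$, and use the coordinates $(s,t)$ in $\Omega_\delta$ as in [KP]. With $N=-\mathbf n$,
$$\nabla u=N\partial_tu+(I-tL)^{-1}\nabla_su,\qquad dx=\varphi\,d\sigma\,dt,\qquad\varphi=\det(I-tL)=1+O(t),$$
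$$\mathcal K:=-\partial_t\varphi/\varphi=K+tW+O(t^2).$$
Write $u^t=u(\cdot,t)$. Suppose that $\xi$ and $\partial_t\xi$ are bounded, $\xi=1$ at $t=0$, and $\xi u=0$ at $t=\delta$. Integration by parts in $t$ alone gives
$$-\int_{\Omega_\delta}\xi\,\partial_t|u|^p\,dx=\int_S|u|^p\,d\sigma+\int_{\Omega_\delta}(\partial_t\xi-\xi\mathcal K)|u|^p\,dx.\tag{2}$$
For any vector $X$, Young's inequality gives
$$\beta^{2-p}|\nabla u|^p\ge-\beta X\cdot\nabla|u|^p-(p-1)\beta^2|X|^{p'}|u|^p.\tag{3}$$

**Normalization.** Put
$$U=\beta(K_*-K)+c_0-W/p,\qquad A=-\tfrac2p\Delta_S+U,\qquad\mathcal A(\psi)=\int_S\Big(\tfrac2p|\nabla\psi|^2+U\psi^2\Big).$$
Then $1\le U\le C\beta$ and $a_j=E_j(A)$. Let
$$\mathcal E(u)=\beta^{2-p}Q(u)+\big((p-1)\beta^2+\beta K_*+c_0\big)\|u\|_p^p.$$
Theorems 1 and 2 compare the min-max values of $\mathcal E(u)/\|u\|_p^p$ with $a_j$.

For $\eta>0$, the set $\{K>K_*-\eta\}$ supports $j$ orthonormal functions. Approximating them in $L^2$ by fixed $H^1$ functions gives $\limsup a_j/\beta\le2\eta$. Hence $a_j=o(\beta)$. If $S$ is compact and $C^4$, test functions at scale $\beta^{-1/4}$ around a maximum of $K$ give $a_j\le C\sqrt\beta$.

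**Standard elliptic facts.** Since $S$ is closed and $L$ is bounded, $S$ has graph charts of uniform size in which the metric is uniformly elliptic and uniformly Lipschitz. We use the following facts, where $B(s,r)$ is an intrinsic ball.

**(E1)** If $|\Delta_S\psi|\le C\beta|\psi|$, then $|\nabla\psi(s)|\le C\sqrt\beta\sup_{B(s,\beta^{-1/2})}|\psi|$. If also $\psi\ge0$, then $|\nabla\psi|\le C\sqrt\beta\,\psi$. These are the rescaled gradient and Harnack estimates [GT, Theorems 8.32 and 8.20].

**(E2)** If $S$ is compact, then $\|\psi\|_{H^2}\le C(\|\Delta_S\psi\|+\|\psi\|)$ [GT, Theorem 8.8].

**(E3)** If $f\ge0$ and $-\Delta_Sf\le Ck^2f$ with $k\ge1$, then $f(s)\le Ck^d\int_{B(s,1/k)}f$ [HL, Theorem 4.1].

**(E4)** On each component of $S$ there is a positive solution of $A\psi=a'\psi$, where $a'\in[a_1,C\beta]$ is the bottom of the spectrum on that component. On a noncompact component it is obtained, by Harnack's inequality, as a limit of Dirichlet ground states along an exhaustion.

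## 3. Reduction to the boundary

For $p<2$, fix $c_p\ge0$ such that
$$(p-1)\big((1+z^2)^{p'/2}-1\big)\le\tfrac p2z^2(1+c_pz^2)\qquad(0\le z\le1).\tag{4}$$
For $p\ge2$ put $c_p=0$. Then (4) holds for all $z\geq 0$, by concavity. For $v\in W^{1,p}(S)$ define pointwise
$$g^-(v)=\sup_Y\Big\{Y\cdot\nabla|v|^p-\tfrac p2|Y|^2\big(1+c_p\beta^{-2}|Y|^2\big)|v|^p\Big\},$$
$$g^+(v)=\beta^2\Big((v^2+\beta^{-2}|\nabla v|^2)^{p/2}-|v|^p\Big).$$
The supremum is over tangent vectors $Y$, restricted to $|Y|\le\beta$ when $p<2$. Both densities are nonnegative. Set
$$J^\pm(v)=\int_S\big(g^\pm(v)+U|v|^p\big)\,d\sigma .$$
For $p\ge2$, computing the supremum gives $J^-(v)=\mathcal A([v])$.

**Lemma 4.** *There is $C_1\ge2/\delta$ such that, with $\rho(t)=(1-C_1t)_+$, we have $\rho\le\varphi$ and*
$$\mathcal E(u)\ge a\Big(1-\frac C\beta\Big)\|u\|_p^p+\int_0^\delta\rho(t)\Big(J^-(u^t)-a\|u^t\|_{L^p(S)}^p\Big)dt$$
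*for all $a\in[1,\beta]$ and $u\in W^{1,p}(\Omega)$.*

*Proof.* Let $M>0$ be a constant to be fixed below. Put
$$b(s)=\frac{W(s)+Ma/\beta}p,\qquad\xi=\Big(1-\frac{bt}\beta\Big)\Big(1-\frac{t^3}{\delta^3}\Big),\qquad\theta=\frac1{1+t\|L\|_\infty}.$$
The function $b$ is bounded and $0\le\xi\le1$. Apply (3) with
$$X=\xi\big(N-\beta^{-1}\theta^2(I-tL)Y\big).$$
The tangential vector inside the bracket has length at most $\theta|Y|/\beta$. Use (4) and $\xi^{p'}\le\xi$, and take the supremum over $Y$. This gives
$$\beta^{2-p}|\nabla u|^p\ge\xi\theta^2g^-(u^t)-\beta\xi\,\partial_t|u|^p-(p-1)\beta^2\xi^{p'}|u|^p .$$
Outside $\Omega_\delta$ the integrand of $\mathcal E$ is at least $c\beta^2|u|^p\ge a|u|^p$. So by (2),
$$\mathcal E(u)\ge\int_{\Omega_\delta}\big(\xi\theta^2g^-(u^t)+V|u|^p\big)dx+a\int_{\Omega\setminus\Omega_\delta}|u|^pdx,\tag{5}$$
where $V=\beta(\partial_t\xi-\xi\mathcal K)+(p-1)\beta^2(1-\xi^{p'})+\beta K_*+c_0$. We have
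$$\begin{aligned}
\beta\partial_t\xi&\ge-b-C\beta t^2,\\
-\beta\xi\mathcal K&\ge-\beta K-\beta tW-Ct-C\beta t^2,\\
(p-1)\beta^2(1-\xi^{p'})&\ge p\beta bt-Ct^2+c\beta^2t^3.
\end{aligned}$$
Now $p\beta bt=\beta tW+Mat$, and $c\beta^2t^3-C\beta t^2-Ct\ge-C/\beta$ for all $t\ge0$. Hence
$$V\ge U+Mat-Ca/\beta .$$

Choose $C_1\ge2/\delta$ so that $\rho\le\xi\theta^2\varphi$ whenever $b\le\beta$. This choice does not depend on $M$. Then choose $M$ so that $(1-Mt)\varphi\le\rho$. It follows that
$$V\varphi\ge\rho\,(U-a)+a(1-C/\beta)\varphi ,$$
and (5) gives the claim. ∎

Fix a smooth function $\chi:[0,\delta]\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$.

**Lemma 5.** *For $0\ne v\in W^{1,p}(S)$, the function $u=v(s)\chi(t)e^{-\beta t}$, extended by zero, satisfies*
$$\frac{\mathcal E(u)}{\|u\|_p^p}\le\Big(1+\frac C\beta\Big)\frac{J^+(v)}{\|v\|^p_{L^p(S)}}.$$

*Proof.* By (2) with $\xi=1$,
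$$\mathcal E(u)=\int_{\Omega_\delta}\Big(\beta^{2-p}|\nabla u|^p+\beta\partial_t|u|^p+(p-1)\beta^2|u|^p+(\beta K_*+c_0-\beta\mathcal K)|u|^p\Big)dx.$$
For $x,y\ge0$, $q>0$ and $\lambda\ge1$ we have
$$(x+\lambda y)^q-x^q\le\lambda^{\max(1,q)}\big((x+y)^q-x^q\big),$$
as one sees by differentiating in $y$. So for $t<\delta/2$ the first three terms of the integrand sum to at most $(1+Ct)e^{-p\beta t}g^+(v)$. Also
$$(\beta K_*+c_0-\beta\mathcal K)\varphi=U+W\big(\tfrac1p-\beta t\big)+O(tU+\beta t^2),\qquad\int_0^\infty\big(\tfrac1p-\beta t\big)e^{-p\beta t}dt=0 .$$
All contributions from $t>\delta/2$ are $O(e^{-c\beta})\|v\|_{W^{1,p}}^p$, and $\|v\|^p_{W^{1,p}}\le C\beta^pJ^+(v)$. Since $U\ge1$, we get $p\beta\,\mathcal E(u)\le(1+C/\beta)J^+(v)$. Finally, $p\beta\|u\|_p^p\ge(1-C/\beta)\|v\|^p_{L^p(S)}$. ∎

## 4. Proof of Theorem 1

**Lower bound.** Take $\psi>0$ from (E4) on each component, and put $Y_0=\frac2p\nabla\psi/\psi$. By (E1), $|Y_0|\le C\sqrt\beta$. Moreover
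$$\operatorname{div}Y_0+\tfrac p2|Y_0|^2=U-a'\le U-a_1 .$$
In the definition of $g^-$ take $Y=\theta Y_0$, where now $\theta=(1+C/\beta)^{-1}$ with $C$ large. Then
$$\int_Sg^-(v)\ge\theta\int_S\Big(Y_0\cdot\nabla|v|^p-\tfrac p2|Y_0|^2|v|^p\Big)\ge\theta\int_S(a_1-U)|v|^p .$$
On noncompact $S$ the integration by parts is justified by cutoffs, since $Y_0$ and $\operatorname{div}Y_0$ are bounded and $|v|^p\in W^{1,1}(S)$. As $U\ge0$, we obtain $J^-(v)\ge\theta a_1\|v\|_{L^p(S)}^p$. Lemma 4 with $a=a_1$ now gives $\mathcal E(u)\ge a_1(1-C/\beta)\|u\|_p^p$.

**Upper bound.** Let $0<\eta<1$. Choose a normalized $f\in H^1(S)$ with compact support $F$ and $\mathcal A(f)<a_1+\eta$. The operator $A-\eta\mathbf 1_F$ has the same essential spectrum as $A$, and it has spectrum below $a_1$. It therefore has a normalized ground state $\psi\ge0$, and $\mathcal A(\psi)\le a_1+\eta$.

By (E1), $v=\psi^{2/p}$ satisfies $|\nabla v|\le C\sqrt\beta\,v$, with $C$ independent of $\eta$ and $F$. Hence $v\in W^{1,p}(S)$. By Taylor's formula, wherever $v>0$,
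$$g^+(v)\le(1+C/\beta)\tfrac p2v^{p-2}|\nabla v|^2=(1+C/\beta)\tfrac2p|\nabla\psi|^2 .$$
Thus $J^+(v)\le(1+C/\beta)(a_1+\eta)$. Apply Lemma 5 and let $\eta\to0$. ∎

## 5. Proof of Theorem 2

Now $S$ is compact. Let $\psi_1,\psi_2,\dots$ be orthonormal eigenfunctions of $A$, and put $a=a_j$. Let $P$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_{j-1}$. Let $\Sigma$ be the unit sphere of the span of $\psi_1,\dots,\psi_j$.

Put $\Gamma=\sqrt{\beta a}$ in the general case and $\Gamma=\sqrt\beta$ in the smooth case. The remainder to be proved is
$$R=\sqrt a\,\Gamma/\beta\quad(p\ne2),\qquad R=a/\beta\quad(p=2).$$
Since $a\le C\Gamma$, we always have $a/\beta\le CR$, and $a^{3/2}/\beta\le CR$ when $p\neq2$.

### 5.1. Linear estimates

**Lemma 6.** (i) *If $\|\psi\|\le1$ and $\|A\psi\|\le a$, then $\|\nabla\psi\|\le C\sqrt a$ and $\|\psi\|_{H^2}\le C\Gamma$.*

(ii) *There are $k\in[c\sqrt a,\sqrt\beta]$ and a Lipschitz function $m>0$ on $S$ such that*
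$$|\nabla\psi|\le m\ \text{ for all }\psi\in\Sigma,\qquad|\nabla m|\le km,\qquad k\|m\|\le C\Gamma.$$

*Proof.* (i) We have $\mathcal A(\psi)\le a$, which gives the first bound and $\|U\psi\|^2\le C\beta a$. Hence $\|\Delta_S\psi\|\le C\sqrt{\beta a}$. In the smooth case, the identity
$$\|A\psi\|^2=\tfrac4{p^2}\|\Delta_S\psi\|^2+\|U\psi\|^2+\tfrac4p\int_S U|\nabla\psi|^2-\tfrac2p\int_S\psi^2\Delta_SU$$
gives $\|\Delta_S\psi\|^2\le C(a^2+\beta)\le C\beta$. Now use (E2).

(ii) For $f\not\equiv0$ and $k$ as in (E3), define
$$m_f(s)^2=Ck^d\int_Se^{-k|s-s'|}f(s')\,d\sigma(s').$$
With $C$ large we have $m_f^2\ge f$, $|\nabla m_f|\le km_f$ and $\|m_f\|^2\le C\int_Sf$.

In the general case take $f=\sum_{i\le j}\psi_i^2$ and $k=\sqrt a$. This is allowed because $-\Delta_Sf\le paf$. By (E1), and since $k\le\sqrt\beta$, we have $|\nabla\psi_i|\le C\sqrt\beta\,m_f$. So $m=C\sqrt\beta\,m_f$ works.

In the smooth case, $|\nabla K|^2\le C(K_*-K)$, because $K_*-K$ is nonnegative and has bounded Hessian. Hence $|\nabla U|^2\le C\beta U$. Bochner's formula gives, for $i\le j$,
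$$\begin{aligned}\tfrac12\Delta_S|\nabla\psi_i|^2&\ge\tfrac p2(U-a)|\nabla\psi_i|^2-\tfrac p2|\nabla U||\psi_i||\nabla\psi_i|-C|\nabla\psi_i|^2\\&\ge-Ca|\nabla\psi_i|^2-C\beta\psi_i^2 .\end{aligned}$$
Thus $f=\sum_{i\le j}(|\nabla\psi_i|^2+\sqrt\beta\,\psi_i^2)$ satisfies $-\Delta_Sf\le C\sqrt\beta f$ and $\int_Sf\le C\sqrt\beta$. Take $k=\beta^{1/4}$ and $m=m_f$. ∎

### 5.2. Upper bound

By Lemma 5 and the Borsuk–Ulam theorem, it suffices to construct an odd continuous map $\Sigma\ni\psi\mapsto v\in W^{1,p}(S)\setminus\{0\}$ with
$$J^+(v)\le(a+CR)\|v\|^p_{L^p(S)}.\tag{6}$$

For $p\le2$ take $v=|\psi|^{2/p}\operatorname{sgn}\psi$. Concavity gives $g^+(v)\le\frac2p|\nabla\psi|^2$, so $J^+(v)\le\mathcal A(\psi)\le a$.

For $p>2$ we modify this choice near the zeros of $\psi$. Let $\Theta$ be the odd $C^1$ diffeomorphism of $\mathbb R$ with
$$\Theta'(z)=\frac p2\Big(|z|^{p-2}+\frac M{1+z^2}\Big)^{1/2},\qquad M\ge1 .$$
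We have $\Theta'(z)^{-2}\le C(1+|z|)^{2-p}$ with $C$ independent of $M$. Treating $|z|\le1$ and $|z|\ge1$ separately, we get $(z^2+\Theta'^{-2})^{p/2-1}\le|z|^{p-2}+C/(1+z^2)$, again with $C$ independent of $M$. So we can fix $M$ such that
$$\big(z^2+\Theta'(z)^{-2}\big)^{p/2-1}\le\tfrac4{p^2}\Theta'(z)^2 .\tag{7}$$
Also
$$0\le\Theta'(z)-\tfrac p2|z|^{p/2-1}\le C(1+|z|)^{-1-p/2}.$$
Hence $|[z]|\le|\Theta(z)|$, and both $\Theta(z)-[z]$ and $\Theta(z)-\frac2pz\Theta'(z)$ are bounded.

With $m$ from Lemma 6, put
$$\varepsilon=2m/\beta,\qquad z=\Theta^{-1}(\psi/\varepsilon),\qquad v=\varepsilon^{2/p}z .$$
The map $\psi\mapsto v$ is odd and continuous into $W^{1,p}(S)$. It satisfies $|[v]|\le|\psi|$ and $|[v]-\psi|\le C\varepsilon$. Differentiating $\psi=\varepsilon\,\Theta(\varepsilon^{-2/p}v)$ gives
$$\varepsilon^{1-2/p}\,\Theta'(z)|\nabla v|\le|\nabla\psi|+C|\nabla\varepsilon|\le\beta\varepsilon .$$
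In particular $|\nabla v|/\beta\le\varepsilon^{2/p}/\Theta'(z)$. By convexity and (7),
$$\begin{aligned}g^+(v)&\le\tfrac p2\big(v^2+\beta^{-2}|\nabla v|^2\big)^{p/2-1}|\nabla v|^2\\&\le\tfrac2p\,\varepsilon^{2-4/p}\Theta'(z)^2|\nabla v|^2\le\tfrac2p\big(|\nabla\psi|+C|\nabla\varepsilon|\big)^2 .\end{aligned}$$
Lemma 6(ii) now yields
$$J^+(v)\le\Big(\sqrt a+\frac{C\Gamma}\beta\Big)^2,\qquad\|[v]\|\ge1-\frac{C\Gamma}{\beta\sqrt a}.$$
Since $\Gamma/(\beta\sqrt a)\le\beta^{-1/2}$, this proves (6).

### 5.3. Lower bound

**Lemma 7.** *For all $v\in W^{1,p}(S)$,*
$$J^-(v)\ge(a-CR)\|v\|^p_{L^p(S)}-a\|P[v]\|^2.$$

*Proof.* For $p\ge2$ this follows from $J^-(v)=\mathcal A([v])$ and the spectral theorem.

Let $p<2$. Now $w=[v]$ need not belong to $H^1$, so we argue by duality. The functional $J^-$ is continuous on $W^{1,p}(S)$, because $|Y|\le\beta$ in its definition. We may therefore assume that $v$ is Lipschitz and $\|w\|=1$. Put
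$$\psi=aA^{-1}(1-P)w .$$
Lemma 6(i) applies to $\psi$, and
$$2\langle w,A\psi\rangle-\mathcal A(\psi)\ge a\|(1-P)w\|^2.\tag{8}$$

Let $\Psi$ be the odd function with $\Psi'(r)=(1-r^{-2})_+$. It vanishes on $[-1,1]$ and satisfies $|\Psi(r)-r|\le2$ and $|\Psi(r)-r\Psi'(r)|\le2$. With a large constant $M$, set
$$\varepsilon=\frac{M(1+|\nabla\psi|)}\beta,\qquad r=\frac w\varepsilon,\qquad\tilde w=\varepsilon\Psi(r),\qquad Y=\frac2p\,\Psi'(r)\frac{\nabla\psi}w ,$$
where $Y=0$ if $|r|\le1$. On $\{|r|>1\}$ the function $|w|$ is bounded away from zero. Hence $\tilde w\in H^1(S)$, and
$$|\tilde w-w|\le2\varepsilon,\qquad|\nabla\tilde w-\Psi'(r)\nabla w|\le2|\nabla\varepsilon| .$$
For $M$ large we have $|Y|\le\beta$ and $c_p\beta^{-2}|Y|^2\le r^{-2}$. Since $\Psi'(r)^2(1+r^{-2})\le1$, this choice of $Y$ gives
$$g^-(v)\ge\tfrac2p\big(2\Psi'(r)\nabla w\cdot\nabla\psi-|\nabla\psi|^2\big).$$
Replace $\Psi'(r)\nabla w$ by $\nabla\tilde w$, integrate by parts, and then replace $\tilde w$ by $w$. Adding $Uw^2\ge2Uw\psi-U\psi^2$, we get
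$$J^-(v)\ge2\langle w,A\psi\rangle-\mathcal A(\psi)-C\big(\|\nabla\varepsilon\|\|\nabla\psi\|+\|\varepsilon\|\|\Delta_S\psi\|\big).$$
By Lemma 6(i), the last bracket is at most $C\sqrt a\,\Gamma/\beta=CR$. Now use (8). ∎

**Lemma 8.** *Let $\|u\|_p=1$ and $\mathcal E(u)\le a$, and put $\eta=\sqrt a/\beta$. Then*
$$\int_0^{\delta/2}\big\|[u^t]-e^{-p\beta t/2}[u^0]\big\|^2dt\le C\eta^{\min(p,2)}.$$

*Proof.* Put $z=-\partial_tu/\beta$. Taylor's formula for $|\cdot|^p$ gives the standard inequality
$$D:=|z|^p-|u|^p-p|u|^{p-2}u(z-u)\ge c(|z|+|u|)^{p-2}|z-u|^2 .$$
Let $\xi=1-t^2/\delta^2$. From $\beta^{2-p}|\nabla u|^p\ge\xi\beta^2|z|^p$ and (2),
$$\mathcal E(u)\ge\beta^2\int_{\Omega_\delta}\xi D+\int_{\Omega_\delta}\Big(\beta(\xi'-\xi\mathcal K+K_*)+(p-1)\beta^2(1-\xi)\Big)|u|^p .$$
The last bracket is at least $-C\beta t+c\beta^2t^2\ge-C$. Hence $\int_{\Omega_{\delta/2}}D\le C\eta^2$.

If $p\ge2$, then $\big|\partial_t[u]+\frac{p\beta}2[u]\big|^2\le C\beta^2D$. The claim follows from Duhamel's formula in $t$ and Young's convolution inequality.

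If $p<2$, then $|z-u|^p\le\eta^p|u|^p+C\eta^{p-2}D$. Indeed, $|z-u|>\eta|u|$ implies $|z|+|u|\le3|z-u|/\eta$. Since $\partial_tu+\beta u=\beta(u-z)$, the same argument in $L^p$ gives
$$\int_0^{\delta/2}\|u^t-e^{-\beta t}u^0\|^p_{L^p(S)}\,dt\le C\eta^p .$$
It remains to use $|[x]-[y]|^2\le4|x-y|^p$. ∎

Let $\mathcal S$ have genus at least $j$. The map $u\mapsto P[u^0]$ is odd and continuous, so it vanishes at some $u\in\mathcal S$. By homogeneity we may normalize $\|u\|_p=1$. We show that $\mathcal E(u)\ge a-CR$.

We may assume $\mathcal E(u)\le a$. Since $P[u^0]=0$, Lemma 8 gives
$$\int_0^{\delta/2}\|P[u^t]\|^2dt\le C\eta^{\min(p,2)}.$$
Lemmas 4 and 7 then give
$$\mathcal E(u)\ge a-Ca/\beta-CR-Ca\eta^{\min(p,2)}.$$
For $p\ge2$ we have $a\eta^2\le a/\beta\le CR$. For $p<2$ we have $a\eta^p\le a^{3/2}/\beta\le CR$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $h=\beta^{-1/4}$ and $\tau=\beta t$. For a function $u$ and a Lipschitz vector field $X$ define
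$$\mathcal G(u)=h^{-6}\Big(\beta^{-p}Q(u)+(p-1+\beta^{-1}K_*)\|u\|_p^p\Big),$$
$$\mathcal F(X)=h^{-6}\Big(\beta^{-1}\operatorname{div}X+(p-1)(1-|X|^{p'})+\beta^{-1}K_*\Big),\qquad\zeta=h^{-6}(X\cdot N-1).$$
By (3) and the divergence theorem,
$$\mathcal G(u)\ge\int_\Omega\mathcal F(X)|u|^p\,dx+\beta^{-1}\int_S\zeta|u|^p\,d\sigma.\tag{9}$$
The difference between the two sides comes only from (3). That inequality is an equality wherever
$$u=e^{-\phi},\qquad X=|\nabla\phi/\beta|^{p-2}\,\nabla\phi/\beta.\tag{10}$$
We must expand $\inf\mathcal G(u)/\|u\|^p_p$ in powers of $h^2$.

### Step 1. Formal solution

Near a maximum point of $K$, take normal coordinates $x$ on $S$ in which $K=K_*-\frac12\sum\mu_ix_i^2+O(|x|^3)$. Write the Euclidean metric as $dt^2+G_{il}(x,t)\,dx^idx^l$, and put $x=hy$. We look for
$$\phi=\tau+f(y)+h^6b(y,\tau),\qquad f(0)=0,\quad b(y,0)=0 .$$
Let $\partial_i=\partial/\partial y_i$ and $q=\phi_\tau^2+h^6G^{il}\partial_i\phi\,\partial_l\phi$. The field (10) satisfies $|X|^{p'}=q^{p/2}$, $X\cdot N=q^{p/2-1}\phi_\tau$, and
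$$\beta^{-1}\operatorname{div}X=(\partial_\tau-h^4\mathcal K)(X\cdot N)+h^6|G|^{-1/2}\partial_i\big(|G|^{1/2}q^{p/2-1}G^{il}\partial_l\phi\big).$$
Here $G$ and $\mathcal K$ are evaluated at $(hy,h^4\tau)$. Since $q=1+O(h^6)$, the expressions $\zeta$ and $\mathcal F$ are smooth in $h$ at $h=0$. Their values there are
$$\zeta=(p-1)b_\tau+\tfrac{p-2}2|\nabla f|^2,\qquad\mathcal F=(\partial_\tau-p)\zeta+\Delta f-\tfrac p2|\nabla f|^2+\tfrac12\sum\mu_iy_i^2 .$$

We solve $\mathcal F=\sum\lambda_kh^k$ and $\zeta|_{\tau=0}=0$ by formal series $f=\sum h^kf_k$ and $b=\sum h^kb_k$ with polynomial coefficients. At order zero, put $\omega_i=\sqrt{\mu_i/p}$ and take
$$f_0=\tfrac12\sum\omega_iy_i^2,\qquad b_0=-\tfrac{p-2}{2(p-1)}\,\tau|\nabla f_0|^2,\qquad\lambda_0=\sum\omega_i .$$
Then $\zeta$ vanishes identically at order zero.

For $k\ge1$ put $z_k=(p-1)\partial_\tau b_k+(p-2)\nabla f_0\cdot\nabla f_k$ and $\mathcal L=\Delta-p\sum\omega_iy_i\partial_i$. The equations at order $k$ are
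$$(\partial_\tau-p)z_k+\mathcal Lf_k-\lambda_k=F_k(y,\tau),\qquad z_k(y,0)=Z_k(y),$$
where the polynomials $F_k$ and $Z_k$ are determined by the lower orders. The operator $\partial_\tau-p$ is invertible on polynomials, so
$$z_k=(\partial_\tau-p)^{-1}F_k+(\mathcal Lf_k-\lambda_k)/p .$$
The boundary condition now prescribes the polynomial $\mathcal Lf_k-\lambda_k$. On monomials, $\mathcal Ly^{\mathbf m}=-p(\omega\cdot\mathbf m)y^{\mathbf m}$ plus terms of lower degree. Hence there is exactly one solution $(f_k,\lambda_k)$ with $f_k(0)=0$. Integration in $\tau$ then determines $b_k$.

The equations and the order-zero solution are invariant under $(y,h)\mapsto(-y,-h)$. By uniqueness, $\lambda_k=0$ for odd $k$.

Fix $n\ge1$, truncate the series after order $n$, and write $\lambda(h)=\sum_{k\le n}\lambda_kh^k$. Consider the region
$$\mathcal B=\{\tau\ge0,\ |y|+\tau\le\ell\},\qquad\ell=\log^2\beta.$$
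On $\mathcal B$ the Taylor remainders in $h$ are $O(h^{n+1}\ell^C)$. So, uniformly on $\mathcal B$,
$$\begin{gathered}|\mathcal F(X)-\lambda(h)|\le h^n,\qquad|\zeta(y,0)|\le h^n,\qquad\zeta=o(1),\\ \phi=\tau+f_0+o(1),\qquad|X_{\rm tan}|\le Ch^3(1+|y|),\end{gathered}\tag{11}$$
where $X_{\rm tan}$ is the component of $X$ orthogonal to $N$.

There are finitely many maximum points. Carry out this construction at each of them, and let $\lambda_*(h)$ be the least of the resulting values $\lambda(h)$. We claim that
$$\inf_u\mathcal G(u)/\|u\|_p^p=\lambda_*(h)+O(h^n).\tag{12}$$

### Step 2. Upper bound

Take $u=\chi_0\big((|y|+\tau)/\ell\big)e^{-\phi}$, where $\chi_0$ is a cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Where the cutoff differs from $1$ we have $\phi\ge c\ell$. Hence (9) is an equality up to an error smaller than any power of $h$.

By (11), both $\|u\|_p^p$ and $\beta^{-1}\int_S|u|^p$ are of exact order $h^{d+4}$. Therefore $\mathcal G(u)/\|u\|_p^p=\lambda(h)+O(h^n)$.

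### Step 3. Lower bound

We glue the local fields into a global one. Let
$$X_0=(1-\beta^{-1/2}t)(1-t^3/\delta^3)N\ \text{ in }\Omega_\delta,\qquad X_0=0\ \text{ elsewhere}.$$
In $\Omega_\delta$ we have $1-|X_0|^{p'}\ge h^6\tau$ and $\operatorname{div}X_0\ge-K-\beta^{-1/2}-Ct$. Hence
$$\mathcal F(X_0)\ge\sqrt\beta\,(K_*-K)+\tfrac{p-1}2\tau-1\quad\text{in }\Omega_\delta.\tag{13}$$
Outside $\Omega_\delta$ we have $\mathcal F(X_0)\ge c\beta^{3/2}$. By nondegeneracy of the maxima, $\mathcal F(X_0)\to+\infty$ uniformly outside the regions $\mathcal B$.

In each region $\mathcal B$ put
$$\vartheta=\min\Big\{1,\ h^n\exp\big(\tfrac{p-1}4(|y|+\tau)\big)\Big\},\qquad\tilde X=(1-\vartheta)X+\vartheta X_0 ,$$
and put $\tilde X=X_0$ elsewhere. This field is Lipschitz, because $\vartheta=1$ for $|y|+\tau\ge\ell/2$. By convexity of $|\cdot|^{p'}$,
$$\mathcal F(\tilde X)\ge(1-\vartheta)\mathcal F(X)+\vartheta\mathcal F(X_0)+h^{-6}\beta^{-1}\nabla\vartheta\cdot(X_0-X).$$
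On $\mathcal B$ we have
$$\beta^{-1}|\partial_t\vartheta|\le\tfrac{p-1}4\vartheta,\qquad\beta^{-1}|\nabla_{\rm tan}\vartheta|\le Ch^3\vartheta,\qquad|(X_0-X)\cdot N|\le h^6(\tau+1).$$
Together with (11) and (13), these give
$$\mathcal F(\tilde X)\ge\lambda(h)-h^n+\vartheta\Big(c|y|^2+\tfrac{p-1}4\tau-C|y|-C\Big).$$
The last bracket is negative only on a bounded set of $(y,\tau)$ that does not depend on $h$. On that set $\vartheta\le Ch^n$. Thus $\mathcal F(\tilde X)\ge\lambda_*(h)-Ch^n$ almost everywhere in $\Omega$.

On $S$ we have $\tilde X\cdot N\ge1-h^{n+6}$. Put $\theta=1+2h^{n+6}$. For the field $\theta\tilde X$ the boundary term in (9) is nonnegative. Since $\tilde X$ is uniformly bounded, $\mathcal F(\theta\tilde X)=\theta\mathcal F(\tilde X)+O(h^n)$. So (9) gives $\mathcal G(u)\ge(\lambda_*(h)-Ch^n)\|u\|_p^p$ for all $u$, which proves (12).

For small $h$, the value $\lambda_*(h)$ is attained at a maximum point whose sequence $(\lambda_0,\lambda_2,\lambda_4,\dots)$ is lexicographically least. Put $\gamma_k=\lambda_{2k}$ for that point. Since $n$ is arbitrary and $\beta^ph^6=\beta^{p-3/2}$, Theorem 3 follows. ∎
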